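\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathbf P}}
\newcommand{\Op}{O_{\mathbf P}}
\newcommand{\tod}{\xrightarrow{d}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Fluctuations of the Hill Estimator]{Fluctuations of the Hill Estimator in Scale-Free Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharjee and Schulte proved that the Hill estimator based on the $k$ largest degrees is consistent in five scale-free random graph models. For lattice and continuum scale-free percolation and for the Norros-Reittu and Chung-Lu graphs, we find its limit laws for all intermediate sequences $k$, under a von Mises condition on the weights. This yields a necessary and sufficient condition for the classical central limit theorem. For Pareto weights we obtain the critical growth exponent of $k$ in all five models. In scale-free percolation with degree tail exponent $\gamma$ it equals $\min\{2/(2+\gamma),\,1-\gamma+\gamma^2/2\}$, so that there is a phase transition at $\gamma=\sqrt2$.
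\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the error made in estimating the tail exponent of a scale-free inhomogeneous random graph from its largest degrees. We determine how many degrees may be treated like independent continuous observations, and what happens when more of them are used.

A network is scale-free if the proportion of vertices of degree above $t$ decays like $t^{-\gamma}$, up to a slowly varying factor. Given the ordered degrees $D_{(1)}\ge D_{(2)}\ge\dots$ of about $n$ vertices, one commonly estimates $1/\gamma$ by the Hill estimator
$$
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}}{D_{(k+1)}}.
$$
Here $k=k_n$ is an \emph{intermediate sequence}, meaning that $k\to\infty$ and $k/n\to0$. For independent observations satisfying a von Mises condition, every such sequence admits constants $c_n$ with
\begin{equation}\label{CLT}
\sqrt k\,(H_{k,n}-c_n)\tod N(0,\gamma^{-2}),
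\end{equation}
see \cite{dHR}. The usual confidence intervals rest on \eqref{CLT}. Degrees, however, are dependent and integer-valued.

Bhattacharjee and Schulte \cite{BS} proved a Poisson limit for the largest degrees, and consistency of $H_{k,n}$ for all intermediate sequences, in the five models recalled in Section~\ref{sec:main}. Cirkovic, Wang and Cline \cite{CWC} obtained \eqref{CLT} for two of them, the Norros-Reittu and Chung-Lu graphs, when $k\log^\gamma n=o(n^{1/(4\gamma+1)})$ and the weights satisfy further conditions. For Norros-Reittu graphs with Pareto weights, Wang \cite{Wang} recently proved a functional limit theorem for the degrees at ranks of order $n^{2/(2+\gamma)}$. That paper also finds the limit law of the Hill estimator at a data-driven rank of this order, where ties become visible. The effect of ties on independent data was studied earlier in \cite{MMT}. We know of no distributional result for the Hill estimator in the three spatial models of \cite{BS}.

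Our first aim is to upgrade consistency to a limit theorem without restricting $k$. Theorem~\ref{thm:all} does so for four of the models, and Theorem~\ref{thm:iff} characterises the sequences for which \eqref{CLT} holds. Besides ties there is a second obstruction. In scale-free percolation, hubs are adjacent to a positive fraction of the vertices used by the estimator and move all their degrees at once. This produces slower Gaussian fluctuations as well as infinitely divisible and stable ones. Stable limits caused by hubs are known for edge and subgraph counts in related models \cite{HJ,HO}.

Our second aim is to find, for Pareto weights and all five models, the exponent $\theta_*$ such that \eqref{CLT} holds for $k=\lfloor n^\theta\rfloor$ exactly when $\theta<\theta_*$. This is Theorem~\ref{thm:exp}. In scale-free percolation, ties are the first obstruction if $\gamma>\sqrt2$, and dependence is if $\gamma<\sqrt2$.

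The main difficulty is that in the critical range single degrees are too far from their conditional means to be replaced by them. We instead approximate sums over vertices by a linear statistic, which records the effect of each weight on all other degrees. Such H\'ajek projections were used for the bulk of the degree distribution of graphon models in \cite{DDS,LL}, where the limits are Gaussian. In \cite{LL} they are combined, as here, with an integrated local limit theorem. Our local estimate holds conditionally on all other weights and in the far tail, and we allow infinite variance.

Section~\ref{sec:main} contains the models and results. The general theorems are proved in Section~\ref{sec:proofs} and applied to Pareto weights in Section~\ref{sec:app}.

\subsection*{Notation}
Limits are taken as $n\to\infty$, and the index $n$ is often dropped. The positive constants $c,C$ may change from line to line. We write $v_d$ for the volume of the unit ball in $\R^d$, $\log_+t=\log\max\{t,1\}$ and $\chi(t)=e^{it}-1-it$. We freely use the uniform convergence theorem and Karamata's theorem for regularly varying functions \cite{BGT}. \emph{Chernoff's bound} is the inequality $\PP\{|X-\E X|>t\}\le2\exp(-t^2/(2\E X+t))$. It holds for sums of independent $[0,1]$-valued variables and for sums of a $[0,1]$-valued function over a Poisson process.

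\section{Main results}\label{sec:main}

The vertices carry i.i.d.\ non-negative weights $W_x$, distributed as $W$, and we always assume:
\begin{enumerate}
\item[(A1)] $t\mapsto\PP\{W>t\}$ is regularly varying with index $-\beta<0$.
\end{enumerate}
Given the vertices and weights, edges are independent. The models and their parameter ranges are those of \cite[Theorem 2.3]{BS}. Each comes with two constants $p$ and $\xi$.

\medskip\noindent\textbf{I. Scale-free percolation on $\Z^d$} \cite{DHH}. Distinct $x,y\in\Z^d$ are adjacent with probability $1-\exp(-\lambda W_xW_y|x-y|^{-\alpha})$, where $\lambda>0$ and $d<\min\{\alpha,\alpha\beta\}$. Here $p=d/\alpha$ and $\xi=\lambda^pv_d\Gamma(1-p)\E W^p$.

\medskip\noindent\textbf{II. Ultra-small geometric networks} \cite{Y}. Let $\PP\{W>t\}=t^{-\beta}$ for $t\ge1$, with $\beta<d$. Distinct $x,y\in\Z^d$ are adjacent if $|x-y|\le\min\{W_x,W_y\}$. Here $p=d-\beta$ and $\xi=dv_d/p$.

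\medskip\noindent\textbf{III. Continuum scale-free percolation} \cite{DW}. This is model \textbf{I} with $\Z^d$ replaced by a Poisson process of unit intensity on $\R^d$.

\medskip\noindent\textbf{IV. Norros-Reittu graph} \cite{NR}. Put $\Sigma_n=W_1+\dots+W_n$. For $1\le x\le y\le n$, the number of edges between $x$ and $y$ is Poisson with mean $W_xW_y/\Sigma_n$. A loop adds one to the degree. Here $p=\xi=1$.

\medskip\noindent\textbf{V. Chung-Lu graph} \cite{CL}. The Poisson variables in \textbf{IV} are replaced by Bernoulli variables with mean $\min\{W_xW_y/\Sigma_n,1\}$, and $\beta>2$. Again $p=\xi=1$.

\medskip
We observe the degrees $D_x$ of the set $\Delta_n$ of vertices in $S_n$, where $S_n=[0,n^{1/d}]^d$ in \textbf{I}--\textbf{III} and $S_n=\{1,\dots,n\}$ otherwise. Put
$$
\gamma=\beta/p,\qquad V_x=\xi W_x^p,\qquad V=\xi W^p,\qquad G(v)=\PP\{V>v\}.
$$
In \textbf{I} and \textbf{III} one has $\gamma>1$, so that $\mu=\E V$ is finite. Our first two theorems use the von Mises form of (A1). No second-order condition is imposed.
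\begin{enumerate}
\item[(A1$'$)] $V$ has a density $g$ on some half-line $(v_0,\infty)$, and $vg(v)/G(v)\to\gamma$ as $v\to\infty$.
\end{enumerate}
Let $u=\inf\{v:G(v)\le k/n\}$, which is the typical size of $D_{(k+1)}$, and let
$$
M=nG(n/u)\ \text{ in \textbf{I} and \textbf{III}},\qquad M=0\ \text{ in \textbf{IV} and \textbf{V}}.
$$
A vertex $y\in\Delta_n$ with $V_y>n/u$ is adjacent to a positive fraction of those $x\in\Delta_n$ with $V_x\approx u$. Thus $M$ measures the number of hubs.

\begin{theorem}\label{thm:iff}
Consider model \textbf{I}, \textbf{III}, \textbf{IV} or \textbf{V} under (A1$'$), and let $k$ be any intermediate sequence. Then \eqref{CLT} holds for some constants $c_n$ if and only if
\begin{equation}\label{crit}
k(1+M)/u^2\to0.
\end{equation}
\end{theorem}

To describe all limit laws we need a centring and a scale. Let $D$ be the typical degree, that is, the degree of a fixed vertex or, in \textbf{III}, of an added point. For model \textbf{V} we let $D$ be the typical degree of model \textbf{IV}. Put
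$$
f_0(t)=\1\{t>1\},\qquad f_1(t)=\log_+t,\qquad e_j(t)=\frac{\E|\Delta_n|}{k}\,\E f_j(D/t),\quad j\in\{0,1\}.
$$
Let $\bar e_0$ interpolate $e_0$ linearly between the integers, and define $u_*$ by $\bar e_0(u_*)=1$. We shall see that $u_*\sim u$.

In \textbf{I} and \textbf{III}, distinct vertices with $V_x=v$ and $V_y=v'$ are adjacent with probability
$$
p_{xy}(v,v')=\varphi\big((x-y)/(vv')^{1/d}\big),\qquad \varphi(z)=1-\exp(-\lambda\xi^{-2/p}|z|^{-\alpha}).
$$
We set $p_{xy}(v,v')=0$ if $x=y$ or $vv'=0$. Let $\nu_0$ be the point mass $\gamma$ at $1$, let $\nu_1(dt)=\gamma t^{-\gamma-2}\1\{t>1\}\,dt$, and put
$$
h_j(z,r)=\int_{[0,1]^d}\int\varphi\big((x-z)/(tr)^{1/d}\big)\,\nu_j(dt)\,dx,\qquad z\in\R^d,\ r>0.
$$
The dependence between the degrees is described by a scale $s$ and a random vector $\zeta=(\zeta_0,\zeta_1)$. There are three regimes.
\begin{enumerate}
\item[(R0)] The model is \textbf{IV} or \textbf{V}, or $\E V^2<\infty$. Put $s=0$ and $\zeta=0$.
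\item[(R1)] The model is \textbf{I} or \textbf{III}, $\E V^2=\infty$, and $\gamma=2$ or $M\to0$. Choose $a_n\to\infty$ with $n\E[V^2;V\le a_n]\sim a_n^2$. The centred sum of $n$ independent copies of $V$, divided by $a_n$, converges in law to a $\gamma$-stable variable $Y_\gamma$. Put $s=a_n/n$ and $\zeta=(\gamma,1)Y_\gamma/\mu$.
\item[(R2)] The model is \textbf{I} or \textbf{III}, $\gamma<2$ and $M\to M_\infty\in(0,\infty]$. Put $s=\sqrt M/u$ and, with $h=(h_0,h_1)$,
\begin{equation}\label{zeta}
\E e^{i\langle\tau,\zeta\rangle}=\exp\int_0^\infty\!\!\int_{\R^d}M_\infty\,\chi\Big(\frac{\langle\tau,h(z,r)\rangle}{\sqrt{M_\infty}}\Big)\,dz\,\gamma r^{-\gamma-1}dr .
\end{equation}
For $M_\infty=\infty$ we read $M_\infty\chi(t/\sqrt{M_\infty})$ as $-t^2/2$, so that $\zeta$ is Gaussian.
\end{enumerate}
In each regime let $\delta=k^{-1/2}+s$. The next theorem also holds along subsequences, and every subsequence has a further one that falls under one of its cases. It therefore covers all intermediate sequences.

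\begin{theorem}\label{thm:all}
In the setting of Theorem~\ref{thm:iff}, assume one of (R0)--(R2), and suppose that $k^{-1/2}/\delta\to b\in[0,1]$ and $u\delta\to\kappa\in[0,\infty]$. Let $Z_0,Z$ be standard normal variables, independent of each other and of $\zeta$, and put
$$
\mathcal L_0=bZ_0+(1-b)\zeta_0,\qquad \mathcal L_1=b(Z_0+Z)/\gamma+(1-b)\zeta_1 .
$$
\begin{enumerate}[(a)]
\item If $\kappa=\infty$, then $(H_{k,n}-e_1(u_*))/\delta\tod\mathcal L_1-\mathcal L_0/\gamma$.
\item If $0<\kappa<\infty$ and $u_*-\lfloor u_*\rfloor\to\vartheta$, then
$$
\frac{H_{k,n}-e_1(u_*)}{\delta}\tod\mathcal L_1-\frac{\lceil\vartheta+\kappa\mathcal L_0/\gamma\rceil-\vartheta}{\kappa}.
$$
\item If $\kappa=0$, then $(H_{k,n}-e_1(D_{(k+1)}))/\delta\tod\mathcal L_1$. If moreover $m_*$ is an integer nearest to $u_*$ and $(m_*-u_*)/(u\delta)\to z\in[-\infty,\infty]$, then
$$
\PP\{D_{(k+1)}=m_*\}\to\PP\{\mathcal L_0\le\gamma z\},\qquad \PP\{D_{(k+1)}=m_*+1\}\to\PP\{\mathcal L_0>\gamma z\}.
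$$
\end{enumerate}
\end{theorem}

In (c) the centring may be taken deterministic if $z=\pm\infty$. In (R0) the limit is then $N(0,2\gamma^{-2})$, with twice the classical variance. For finite $z$, the variable $u(e_1(m_*)-H_{k,n})$ has a non-degenerate Bernoulli limit, because $e_1(m_*)-e_1(m_*+1)\sim1/u$.

We also record a cruder estimate that needs no density and holds in the abstract setting of \cite{BS}. There $|\Delta_n|/n\to1$ in probability, $\E|\Delta_n|\sim n$, and the following hold with constants independent of $n$.
\begin{enumerate}
\item[(A2)] There is a pair $(D_n,W)$ with $\E\sum_{x\in\Delta_n}\1\{(D_x,W_x)\in\cdot\}=\E|\Delta_n|\,\PP\{(D_n,W)\in\cdot\}$.
\item[(A3)] $\Lambda_n(W):=\E[D_n\mid W]$ satisfies $|\Lambda_n(W)-\xi_nW^p|\le C\max\{1,W^{p(1-\varrho)}\}$, where $\xi_n\to\xi$ and, without loss of generality, $0<\varrho\le1/2$.
\item[(A4)] $\E[|D_n-\Lambda_n(W)|^l\mid W]\le C_l(1+W^{lp/2})$ for all $l\in\N$.
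\end{enumerate}
Models \textbf{I}--\textbf{IV} satisfy these with $\xi_n=\xi$, and $\varrho=1/2$ is admissible in \textbf{I}, \textbf{III} and \textbf{IV} \cite[Section 4.1]{BS}.

\begin{theorem}\label{thm:gen}
Assume (A1)--(A4), and let $k$ be intermediate with $k\le n^\theta$ for some $\theta<1$. Let $V_{(1)}\ge V_{(2)}\ge\dots$ be the order statistics of $(\xi_nW_x^p)_{x\in\Delta_n}$ and let $\widehat H$ be their Hill estimator. Then, for every $\varrho'<\varrho$,
$$
\max_{i\le k+1}|D_{(i)}/V_{(i)}-1|=\op(u^{-\varrho'})\qquad\text{and}\qquad H_{k,n}-\widehat H=\op(u^{-\varrho'}).
$$
If $\xi_nW_x^p$ is replaced by $\Lambda_n(W_x)$, this holds for every $\varrho'<1/2$. The displayed estimates also hold in model \textbf{V} with $\varrho=1/2$.
\end{theorem}

In \textbf{I} and \textbf{III}--\textbf{V}, any central limit theorem for the Hill estimator of the weights thus passes to the degrees when $k\le n^\theta$ with $\theta<1/(1+\gamma)$. This contains the result of \cite{CWC} on the Hill estimator. Our last theorem gives the sharp ranges.

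\begin{theorem}\label{thm:exp}
Let $\PP\{W>t\}=t^{-\beta}$ for $t\ge1$, and put
$$
\theta_*=\begin{cases}
\min\{2/(2+\gamma),\ 1-\gamma+\gamma^2/2\}&\text{in models \textbf{I} and \textbf{III}},\\
\min\{1-\beta/d,\ 4/(4+\beta)\}&\text{in model \textbf{II}},\\
2/(2+\gamma)&\text{in models \textbf{IV} and \textbf{V}}.
\end{cases}
$$
Let $k=\lfloor n^\theta\rfloor$ with $0<\theta<1$. If $\theta<\theta_*$, then \eqref{CLT} holds with $c_n=1/\gamma$. If $\theta\ge\theta_*$, it fails for every choice of $c_n$. In \textbf{I} and \textbf{III}--\textbf{V} the same dichotomy holds for all intermediate sequences, according to whether or not $k=o(n^{\theta_*})$.
\end{theorem}

Note that $1-\gamma+\gamma^2/2<2/(2+\gamma)$ exactly when $\gamma<\sqrt2$. In that case scale-free percolation passes through three phases. The classical limit holds for $\theta<\theta_*$. For $\theta_*<\theta<2-\gamma$ the limit is Gaussian, but on a scale $\sqrt M/u$ that \emph{grows} with $k$. For $\theta>2-\gamma$ we are in Theorem~\ref{thm:all}(c) with a $\gamma$-stable $\mathcal L_1$.

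We do not identify the limit laws of model \textbf{II} for $\theta\ge\theta_*$. As in \cite{BS,CWC}, Chung-Lu graphs with $\beta\le2$ and data-driven choices of $k$ are not treated.

\section{Proofs of Theorems~\ref{thm:iff}--\ref{thm:gen}}\label{sec:proofs}

Until Section~\ref{sec:gen} we work in the setting of Theorem~\ref{thm:all}. Throughout, $j\in\{0,1\}$ and $m$ is an arbitrary integer sequence with $m\sim u$. Since $k/n=G(u)$, terms of order $\exp(-u^c)$ are smaller than every power of $k/(nu)$. Also $\delta\to0$, because $a_n/n\to0$ in (R1) and $M/u=(n/u)G(n/u)\to0$ in (R2).

\subsection{Distribution of a single degree}
In models \textbf{I} and \textbf{III}, let $\rho$ be the counting measure on $\Z^d$ and the Lebesgue measure, respectively. The choice of $\xi$ gives $\int\varphi(z)\,dz=1/\mu$, and
\begin{equation}\label{mean}
\int p_{xy}(v,v')\,\rho(dy)=vv'/\mu+O(\min\{1,vv'\}).
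\end{equation}
In \textbf{III} there is no error term. In \textbf{I} the case $vv'\ge1$ follows from Poisson summation, since $\varphi$ (with $\varphi(0)=1$) is smooth with integrable derivatives. The case $vv'<1$ follows from $\varphi(z)\le C|z|^{-\alpha}$. So, given $V=v$, the typical degree is a sum of independent indicators with mean $v+O(1)$ in \textbf{I}. It is Poisson with mean $v$ in \textbf{III} and \textbf{IV}.

\begin{lemma}\label{lem:L2}
We have $\E(f_j(D/m)-f_j(V/u))^2=o(k/n)$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$ and condition on $V$. By Chernoff's bound, the conditional second moment is $O(e^{-cu})$ on $\{V<(1-\eps)u\}$ and is uniformly $o(1)$ on $\{V>(1+\eps)u\}$. The latter event has probability at most $k/n$. On the remaining event, of probability at most $(C\eps+o(1))k/n$, the conditional second moment is bounded independently of $\eps$. Let $n\to\infty$ and then $\eps\to0$.
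\end{proof}

The key estimate concerns models \textbf{I} and \textbf{III}. Let $\eta$ be the set of vertices together with their weights. Fix a position $x$ and a configuration $\omega$ of weighted vertices. Let $D(v)$ be a sum of independent indicators with means $p_y(v)=p_{xy}(v,V_y)$, $y\in\omega$, and let $\Lambda(v)=\sum_yp_y(v)$. We call $\omega$ \emph{good for $x$} if
$$
|\Lambda(v)-v|\le v^{2/3}\qquad\text{for all }v\ge u/2.
$$
By \eqref{mean}, Chernoff's bound at integer $v$ and monotonicity, $\eta$ is good for $x$ with probability $1-O(\exp(-cu^{1/3}))$. This remains true if a bounded number of fixed sites is deleted.

Put $\nabla(l)=f_j((l+1)/m)-f_j(l/m)\in[0,1]$. Let $\mathcal Q$ be the set of non-decreasing $q:[0,\infty)\to[0,1]$ for which $q(v)v^{-1/p}$ is non-increasing. It contains the constant $1$ and all functions $p_{xy}(\cdot,v')$. With $\gamma'=(1+\gamma)/2\in(1,\gamma)$, define
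$$
\|q\|=\int_1^\infty q(ut)\,t^{-\gamma'-1}dt.
$$
By (A1$'$) and the uniform convergence theorem,
\begin{equation}\label{uct}
\sup_{t\ge1/2}t^{\gamma'+1}\Big|\frac{nu}{k}g(ut)-\gamma t^{-\gamma-1}\Big|\to0 .
\end{equation}
In particular $q(u)$, $\E q(V)$ and $\int q(ut)\nu_j(dt)$ are at most $C\|q\|$.

\begin{lemma}\label{lem:loc}
Let $\omega$ be good for $x$, and let $\pi$ be a measurable function with $\pi(v)$ between $\E\nabla(D(v))$ and $\E\nabla(D(v)+1)$ for all $v$. Then $\sup\pi=o(1)$ and
$$
\E[q(V)\pi(V)]=\frac{k}{nu}\Big(\int q(ut)\,\nu_j(dt)+o(\|q\|)\Big),
$$
uniformly in $x$, $\omega$, $\pi$ and $q\in\mathcal Q$.
\end{lemma}

\begin{proof}
Let $J=[m-u^{3/4},m+u^{3/4}]$. Uniformly on $J$ we have $q(v)=(1+o(1))q(u)$ and $g(v)\sim\gamma k/(nu)$. To the left of $J$, Chernoff's bound gives $\pi=O(e^{-c\sqrt u})$, which contributes a negligible amount.

Let $j=1$, so that $\nabla(l)=\log(1+1/l)\1\{l\ge m\}\le1/m$. The contribution of $J$ is $O(u^{-1/4}q(u)k/(nu))$. To the right of $J$, Chernoff's bound gives $\pi(v)\sim1/v$ uniformly. The claim now follows from \eqref{uct}.

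Let $j=0$, so that $\nabla(l)=\1\{l=m\}$. Then $\pi=O(e^{-c\sqrt u})$ on both sides of $J$. It suffices to prove that $\sup_J\pi\to0$ and $\int_J\pi(v)\,dv\to1$. As $p_y(v)=1-\exp(-c_yv^{1/p})$ for some $c_y\ge0$, we have
\begin{equation}\label{var}
\Var D(v)=\sum_yp_y(v)(1-p_y(v))=\Lambda(2^pv)-\Lambda(v),
\end{equation}
which is at least $cu$ on $J$. Hence $|\E e^{itD(v)}|\le e^{-cut^2}$ for $v\in J$ and $t$ in the period interval centred at $0$. Fourier inversion gives, for all $l$,
$$
\PP\{D(v)=l\}\le Cu^{-1/2},\qquad|\PP\{D(v)=l\}-\PP\{D(v)=l-1\}|\le C/u .
$$
The same bounds hold for the sum $D^y(v)$ in which the term $y$ is omitted. Therefore $\sup_J\pi\to0$ and, on $J$,
\begin{equation}\label{russo}
\frac{d}{dv}\PP\{D(v)>m\}=\sum_yp_y'(v)\PP\{D^y(v)=m\}=\Lambda'(v)\big(\pi(v)+O(1/u)\big).
\end{equation}
The first equality is elementary for finite sums, and its integrated form extends to infinite sums by dominated convergence. The functions $t\mapsto\Lambda(ut^p)/u$ are concave and converge to $t^p$ uniformly near $t=1$. So their derivatives converge as well, and $\Lambda'\to1$ uniformly on $J$. By Chernoff's bound, $\PP\{D(v)>m\}$ increases from $o(1)$ to $1-o(1)$ across $J$. Integrating \eqref{russo} over $J$ finishes the proof.
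\end{proof}

Taking $q=1$ and averaging over $\omega$ gives $\PP\{D=m\}\sim\gamma k/(nu)$ in \textbf{I} and \textbf{III}. This also holds in \textbf{IV}, since $v\mapsto e^{-v}v^m/m!$ is a probability density whose supremum and integral outside $J$ are $O(e^{-c\sqrt u})$. Lemma~\ref{lem:L2} gives $e_0(m)\to1$. As $m\sim u$ is arbitrary, $u_*$ is well defined for large $n$, and
\begin{equation}\label{slopes}
u_*\sim u,\qquad \bar e_0'(t)\sim-\gamma/u,\qquad e_1'(t)=-e_0(t)/t\sim-1/u
\end{equation}
for non-integer $t\sim u$.

\subsection{Approximating sums of degrees by sums over the weights}
Let $\psi(t)=t^2/2$ for $|t|\le1$ and $\psi(t)=|t|-1/2$ otherwise. This function is convex and comparable to $\min\{|t|,t^2\}$, and $t\mapsto\psi(\sqrt t)$ is concave. Hence $\psi(at)\le\max\{a,a^2\}\psi(t)$ for $a\ge0$, and $\psi(t_1+\dots+t_l)\le l\sum_i\psi(t_i)$. The next lemma combines the ideas of the Efron-Stein and von Bahr-Esseen inequalities \cite{ES,vBE}.

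\begin{lemma}\label{lem:ES}
In models \textbf{I} and \textbf{III}, let $F$ be a function of configurations with $F(\eta)$ integrable. Then
$$
\E\psi\big(F(\eta)-\E F(\eta)\big)\le C\,\E\sum_{y\in\eta}\psi\big(F(\eta)-F(\eta\setminus y)\big).
$$
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Partition $\R^d$ into half-open unit cubes $Q_1,Q_2,\dots$, let $\mathcal F_i$ be generated by $\eta$ in the first $i$ cubes, and put $X_i=F(\eta)-F(\eta\setminus Q_i)$. By independence, the martingale differences of $F(\eta)$ are $d_i=\E[X_i\mid\mathcal F_i]-\E[X_i\mid\mathcal F_{i-1}]$, so that $\E\psi(d_i)\le4\E\psi(X_i)$. From $|\psi'(a+t)-\psi'(a)|\le2\psi'(|t|)$ we get $\psi(a+t)\le\psi(a)+\psi'(a)t+2\psi(t)$. Induction and Fatou's lemma now bound the left-hand side by $8\sum_i\E\psi(X_i)$. This settles model \textbf{I}.

In model \textbf{III}, the cube $Q_i$ contains a Poisson$(1)$ number $N$ of i.i.d.\ points. Insert them one by one, and let $I_l$ be the change of $F$ caused by the $l$-th insertion. Since $\E[N;N\ge l]\le e\,l\,\PP\{N=l\}$,
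$$
\E\psi(X_i)\le\sum_{l\ge1}\E[N;N\ge l]\,\E\psi(I_l)\le e\,\E\sum_{y\in\eta\cap Q_i}\psi\big(F(\eta)-F(\eta\setminus y)\big).\qedhere
$$
\end{proof}

Put $T_j(t)=\sum_{x\in\Delta_n}f_j(D_x/t)$. A vertex $y$ with $V_y=v$ affects $T_j(m)$ through its own degree and through the degrees of the others. The two effects will be approximated by
$$
A_j(y,v)=\1\{y\in S_n\}f_j(v/u),\qquad B_j(y,v)=\frac{k}{nu}\int_{S_n}\int p_{xy}(ut,v)\,\nu_j(dt)\,\rho(dx),
$$
where $B_j=0$ in \textbf{IV} and \textbf{V}. Let $L_j$ be the sum $k^{-1}\sum_y(A_j+B_j)(y,V_y)$ over all vertices, minus its expectation. It does not depend on $m$.

In \textbf{I} and \textbf{III} we have $B_j\le C\bar B$, where $\bar B(y,v)=\frac{k}{nu}\int_{S_n}\|p_{xy}(\cdot,v)\|\,\rho(dx)$. Since $\gamma'>1$, \eqref{mean} yields
\begin{equation}\label{Bbar}
\bar B(y,v)\le C\frac kn\min\{v,n/u\},\qquad\int\bar B(y,v)\,\rho(dy)\le Ckv .
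\end{equation}
Consequently, for $t>0$,
\begin{equation}\label{psiB}
\int\psi\Big(\frac{\bar B(y,v)}{kt}\Big)\rho(dy)\le C\,\frac vt\min\Big\{1,\frac{v}{nt},\frac1{ut}\Big\}.
\end{equation}
Let $\Psi(t)$ be the expectation of the left-hand side with $v=V$. By Karamata's theorem,
\begin{equation}\label{Psi}
\begin{aligned}
\Psi(\delta)&\le C\,\E V^2/(n\delta^2)=O(k/n)&&\text{in (R0)},\\
\Psi(s)&\le Cn\,\E\min\{V/a_n,V^2/a_n^2\}=O(1)&&\text{in (R1)},\\
\Psi(s)&\le C\,\frac{\E[V\min\{V,n/u\}]}{(n/u)^2G(n/u)}=O(1)&&\text{in (R2)}.
\end{aligned}
\end{equation}
In particular $\Psi(\delta)=O(1)$ in all regimes.

\begin{prop}\label{prop:lin}
For every integer sequence $m\sim u$, we have $T_j(m)/k=e_j(m)+L_j+\op(\delta)$.
\end{prop}

\begin{proof}
\emph{Step 1: the edges.} Consider \textbf{I}, \textbf{III} or \textbf{IV}, and let $\widetilde T=\E[T_j(m)\mid\eta]$, where $\eta$ is the weighted vertex set. Given $\eta$, reveal the independent edge variables one at a time. Each gives a non-zero martingale difference for at most two summands of $T_j(m)$. Hence
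$$
\Var(T_j(m)\mid\eta)\le2\sum_{x\in\Delta_n}\Var(f_j(D_x/m)\mid\eta).
$$
By Lemma~\ref{lem:L2}, the right-hand side has expectation $o(k)$. So $T_j(m)=\widetilde T+\op(\sqrt k)$, and $\sqrt k\le k\delta$.

\emph{Step 2: models \textbf{IV} and \textbf{V}.} In \textbf{IV}, given $\eta$, the degree $D_x$ is Poisson with mean $V_x$. Thus $\widetilde T-\sum_xf_j(V_x/u)$ is a sum of i.i.d.\ terms. Its variance is $o(k)$ by Lemma~\ref{lem:L2}, which proves the claim.

For \textbf{V} we use the coupling of \cite[Section 4.2]{BS}. As $\beta>2$, we have $\max_xW_x^2\le\Sigma_n$ with high probability. Poisson and Bernoulli variables with mean $t\le1$ can be coupled with mean absolute difference at most $t^2$, and $\sum_{x,y}W_x^2W_y^2/\Sigma_n^2=\Op(1)$. So the graphs can be coupled such that
\begin{equation}\label{couple}
\sum_x|D_x^{\mathbf{IV}}-D_x^{\mathbf V}|=\Op(1).
\end{equation}
The two versions of $T_j(m)$ then differ by $\Op(1)$.

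\emph{Step 3: models \textbf{I} and \textbf{III}.} Let $F=\widetilde T-\sum_y(A_j+B_j)(y,V_y)$. We apply Lemma~\ref{lem:ES} to $F/(k\delta)$ and show that the resulting bound tends to zero. We have
\begin{equation}\label{incr}
F(\eta)-F(\eta\setminus y)=\1\{y\in S_n\}\big(\E[f_j(D_y/m)\mid\eta]-f_j(V_y/u)\big)+\big(U-B_j(y,V_y)\big).
\end{equation}
Here $U=\sum_{x\in\Delta_n\setminus y}p_{xy}(V_x,V_y)\pi_x$, and $\pi_x$ is the conditional expectation, given $\eta$, of $\nabla$ evaluated at the number of neighbours of $x$ other than $y$. By Lemma~\ref{lem:L2}, the squares of the first terms in \eqref{incr} have expected sum $o(k)$. Their contribution to the bound is therefore $o(1)$.

For the second terms, fix $y$ and $V_y=v$; in \textbf{III} this and the next steps use the Mecke formula. Write $q_x=p_{xy}(\cdot,v)$, $B=B_j(y,v)$ and $\bar B=\bar B(y,v)$. All estimates below are uniform in $(y,v)$. To compute the mean of the term $x$ of $U$, condition on $\omega=\eta\setminus\{x,y\}$. For good $\omega$ we apply Lemma~\ref{lem:loc}. The other configurations contribute $O(\exp(-cu^{1/3})\|q_x\|)$. Integrating over $x$ gives
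$$
\E U=B+o(\bar B).
$$
Since $\sup\pi=o(1)$ in Lemma~\ref{lem:loc}, the diagonal terms of $U^2$ have total expectation $o(\bar B)$.

For $x\ne x'$, condition on $\omega=\eta\setminus\{x,x',y\}$. The vertex $x'$ adds at most one to the degree of $x$, so
$$
\pi_x\le\pi_x^*(V_x),\qquad\text{where}\quad\pi^*_x(t)=\max\{\E\nabla(D(t)),\E\nabla(D(t)+1)\}
$$
is computed from $x$ and $\omega$. The same holds for $x'$. Given $\omega$, the weights $V_x$ and $V_{x'}$ are independent. The product of the terms $x$ and $x'$ of $U$ thus has conditional expectation at most $\E[q_x(V)\pi^*_x(V)]\,\E[q_{x'}(V)\pi^*_{x'}(V)]$. If $\omega$ is good for both positions, Lemma~\ref{lem:loc} applies to both factors. Otherwise, which has probability $o((k/(nu))^2)$, the product is at most $C\|q_x\|\|q_{x'}\|$. Integrating over $x$ and $x'$, we get $\E U^2\le B^2+o(\bar B^2+\bar B)$. Hence
$$
\E(U-B)^2\le\eps_n^2(\bar B^2+\bar B)
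$$
for some $\eps_n\to0$. As $t\mapsto\psi(\sqrt t)$ is concave and subadditive,
$$
\E\psi\Big(\frac{U-B}{k\delta}\Big)\le\eps_n\psi\Big(\frac{\bar B}{k\delta}\Big)+\frac{\eps_n^2\bar B}{(k\delta)^2}.
$$
By \eqref{Bbar}, integration over $y$ and $v$ gives at most $\eps_n\Psi(\delta)+C\eps_n^2/(k\delta^2)$, which tends to zero.
\end{proof}

Before identifying the limit, we note that
\begin{equation}\label{us}
us\to0\qquad\text{in (R1) with }b<1.
\end{equation}
For $\gamma<2$ this is equivalent to $M\to0$. For $\gamma=2$ we have $s=n^{-1/2+o(1)}$, so $b<1$ forces $k=n^{1-o(1)}$ and $u=n^{o(1)}$.

\begin{prop}\label{prop:lim}
We have $(L_0,L_1)/\delta\tod(\mathcal L_0,\mathcal L_1)$.
\end{prop}

\begin{proof}
The quantities $(n/k)\E[f_0(V/u)f_1(V/u)^l]$ tend to $l!\,\gamma^{-l}$ for all $l\ge0$. By Lyapunov's theorem, the centred sums of $(A_0,A_1)/\sqrt k$ converge in law to $(Z_0,(Z_0+Z)/\gamma)$. This settles \textbf{IV} and \textbf{V}. If $b=1$ in \textbf{I} or \textbf{III}, then \eqref{Psi} gives $\Psi(\delta)\to0$, so the sums of $B_j$ are negligible by Lemma~\ref{lem:ES}. From now on let $b<1$.

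Fix $\tau\in\R^2$, and put $A=\sum_j\tau_jA_j(y,V)/(k\delta)$ and $B=\sum_j\tau_jB_j(y,V)/(k\delta)$. Then
\begin{equation}\label{cf}
\E\exp\big(i(\tau_0L_0+\tau_1L_1)/\delta\big)=\exp\Big(\int\E\chi(A+B)\,\rho(dy)+o(1)\Big).
\end{equation}
This is exact in \textbf{III}. In \textbf{I} the error is $O(\sum_y(\E|A|+\E|B|)^2)=O(k/n)$ by \eqref{Bbar}. The same formula holds for $A$ and $B$ separately. Moreover $|\chi(A+B)-\chi(A)-\chi(B)|\le|AB|$, and
$$
\int\E|AB|\,\rho(dy)\le\frac{C\,\E[V(f_0+f_1)(V/u)]}{k\delta^2}\le CuG(u)\to0 .
$$
The two parts are thus asymptotically independent. It remains to show that the centred sums of $(B_0,B_1)/(ks)$ converge in law to $\zeta$.

\emph{Regime (R2).} Substitute $y=n^{1/d}z$ (rounded to the lattice in \textbf{I}) and $v=nr/u$. Then $(u/k)B_j(y,v)$ equals $h_j(z,r)$ in \textbf{III}, and is a Riemann sum converging to it in \textbf{I}. On $r\in[\eps,1/\eps]$, the measure $\rho(dy)\PP\{V\in dv\}$ becomes $(1+o(1))M\,dz\,\gamma r^{-\gamma-1}dr$. On this set $(u/k)B_j$ is bounded, and for large $|z|$ it is at most $C\int\varphi(z/(2(t/\eps)^{1/d}))\nu_j(dt)$, which is integrable in $z$. So dominated convergence applies there. By \eqref{psiB} and Karamata's theorem, the remaining $r$ contribute at most $C(\eps^{2-\gamma}+\eps^{\gamma-1})+o(1)$ to the exponent. Since $ks=(k/u)\sqrt M$, we obtain \eqref{zeta}.

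\emph{Regime (R1).} With $R=(utv)^{1/d}$ we can write
$$
B_j(y,v)=\frac{kv}{n\mu}\int K_R(y)\,t\,\nu_j(dt),\qquad K_R(y)=\frac{\mu}{R^d}\int_{S_n\setminus\{y\}}\varphi\Big(\frac{x-y}R\Big)\rho(dx).
$$
By \eqref{mean}, the $L^1(\rho)$-distance between $K_R$ and $\1_{S_n}$ is always $O(n)$. It is $o(n)$ if $R\to\infty$ and $R=o(n^{1/d})$. The measures $t\nu_j(dt)$ have masses $c_0=\gamma$ and $c_1=1$. Put $B_j^\circ(y,v)=c_jkv\1\{y\in S_n\}/(n\mu)$. It follows from \eqref{us} that $\int|B_j-B_j^\circ|\,d\rho\le\eps_n(v)kv$, where $\eps_n(v)$ is bounded and tends to zero uniformly on $[1,Ka_n]$ for each fixed $K$. Also $|B_j-B^\circ_j|\le Ckv/n$. Hence
$$
\E\int\psi\Big(\frac{B_j-B_j^\circ}{ks}\Big)d\rho\le Cn\,\E\big[\eps_n(V)\min\{V/a_n,V^2/a_n^2\}\big]\le o(1)+CK^{1-\gamma},
$$
where $n/a_n^2\to0$ takes care of $V<1$. Let $K\to\infty$. By Lemma~\ref{lem:ES} we may replace $B_j$ by $B_j^\circ$. Finally, $(\sum_{y\in\Delta_n}V_y-\mu\E|\Delta_n|)/a_n\tod Y_\gamma$, since $|\Delta_n|$ fluctuates only by $\Op(\sqrt n)=\op(a_n)$.
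\end{proof}

In (R1) and (R2), the variables $\zeta_0$ and $\zeta_1$ have no atoms. Indeed, each is stable, non-degenerate Gaussian, or infinitely divisible with infinite L\'evy measure \cite[Theorem 27.4]{Sato}. Thus $\mathcal L_0$ has no atoms in any regime.

\subsection{Proof of Theorem~\ref{thm:all}}
We pass to the random threshold by the usual inversion. Note that $H_{k,n}=T_1(D_{(k+1)})/k$, and that $D_{(k+1)}\le m$ if and only if $T_0(m)\le k$.

Fix $t\in\R$ and $\eps>0$, and take $m=\lceil u_*+tu\delta\rceil$. Since $m-1<u_*+tu\delta\le m$, Proposition~\ref{prop:lin} and \eqref{slopes} give
$$
T_0(m)/k-1\le L_0-\gamma t\delta+\op(\delta),\qquad T_0(m-1)/k-1\ge L_0-\gamma t\delta+\op(\delta).
$$
So, outside an event of vanishing probability, $L_0/\gamma\le(t-\eps)\delta$ implies $D_{(k+1)}\le m$, and $L_0/\gamma\ge(t+\eps)\delta$ implies $D_{(k+1)}\ge m$. Apply this to finitely many multiples $t$ of $\eps$ and use the tightness of $L_0/\delta$. As $\eps$ is arbitrary,
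\begin{equation}\label{thr}
D_{(k+1)}=\big\lceil u_*+u\big(L_0/\gamma+\op(\delta)\big)\big\rceil .
\end{equation}

Next fix $K>0$ and let $m_\pm=\lceil u_*\pm Ku\delta\rceil$. We claim that Proposition~\ref{prop:lin} with $j=1$ holds uniformly for $m_-\le m\le m_+$. If $\kappa<\infty$, there are boundedly many such $m$. If $\kappa=\infty$, monotonicity and the estimates at $m_\pm$ show that $T_0(t)/k-e_0(t)=\Op(\delta)$ uniformly on $[m_-,m_+]$. The function $T_1(t)/k-e_1(t)$ has derivative $-(T_0(t)/k-e_0(t))/t$ almost everywhere, so it varies by $\Op(\delta^2)$ on this interval. This proves the claim. Letting $K\to\infty$ and using \eqref{thr}, we obtain
\begin{equation}\label{rep}
H_{k,n}=e_1(D_{(k+1)})+L_1+\op(\delta).
\end{equation}
By \eqref{slopes}, $e_1(D_{(k+1)})-e_1(u_*)=-(1+\op(1))(D_{(k+1)}-u_*)/u$. Parts (a)--(c) now follow from \eqref{thr}, \eqref{rep}, Proposition~\ref{prop:lim} and the continuous mapping theorem, since $\mathcal L_0$ has no atoms.\qed

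\subsection{Proof of Theorem~\ref{thm:iff}}
By passing to subsequences, we may assume that one of (R0)--(R2) holds and that all limits in Theorem~\ref{thm:all} exist. We first check that \eqref{crit} is equivalent to $(b,\kappa)=(1,\infty)$.

Under \eqref{crit} we have $u\delta\ge u/\sqrt k\to\infty$. Then $b=1$ is trivial in (R0), follows from \eqref{us} in (R1), and follows from $ks^2=kM/u^2$ in (R2). Conversely, $(b,\kappa)=(1,\infty)$ gives $k/u^2\to0$. This yields \eqref{crit} if $M$ is bounded, and also in (R2), where $ks^2\to0$. There remains $\gamma\ge2$ in \textbf{I} and \textbf{III}. There $k\le u^2$ implies $k\le n^{1-c}$, so $kM/u^2=(k/n)(n/u)^2G(n/u)\le n^{-c+o(1)}$.

If $(b,\kappa)=(1,\infty)$, Theorem~\ref{thm:all}(a) gives \eqref{CLT} with $c_n=e_1(u_*)$. Now assume \eqref{CLT}, so that $(H_{k,n}-c_n)/\delta\tod bZ/\gamma$. Case (c) with finite $z$ is impossible, because $H_{k,n}$ then has non-degenerate fluctuations of order $1/u\gg\delta$. In all other cases Theorem~\ref{thm:all} gives, with a deterministic centring, a limit $bZ/\gamma+R$ with $R$ independent of $Z$. Comparing the moduli of the characteristic functions shows that $R$ is constant.

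In (b) and (c), $R$ differs from the atomless variable $bZ_0/\gamma+(1-b)\zeta_1$ by a variable with countably many values, so it is not constant. Hence $\kappa=\infty$ and $R=(1-b)(\zeta_1-\zeta_0/\gamma)$. If $b<1$, then $us\to\infty$, so by \eqref{us} we are in (R2) with $M_\infty=\infty$. The variance of $\zeta_1-\zeta_0/\gamma$ is then $\iint(h_1-h_0/\gamma)^2dz\,\gamma r^{-\gamma-1}dr$. It is positive, because $h_0/\gamma\to1$ and $h_1\to\gamma/(\gamma+1)$ as $r\to\infty$, for every $z$. Thus $b=1$.\qed

\subsection{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}
Fix a small $\eps>0$ and write $V_x=\xi_nW_x^p$. By (A2), (A4) and Markov's inequality, the probability that
$$
|D_x-\Lambda_n(W_x)|>u^{\eps}\max\{V_x,u\}^{1/2}\quad\text{for some }x\in\Delta_n
$$
is $O(nu^{-l\eps})$ for every $l$. It tends to zero because $u\ge n^c$. Together with (A3), this shows that with high probability $|D_x-V_x|\le t\max\{V_x,u\}$ for all $x\in\Delta_n$, where $t=Cu^{\eps-\varrho}\to0$. The maps $v\mapsto v\pm t\max\{v,u\}$ are increasing, so the same inequality holds between $D_{(i)}$ and $V_{(i)}$. By (A1), $V_{(k+1)}/u\to1$ in probability, and both estimates follow.

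For the second assertion, argue with $\Lambda_n(W_x)$ in place of $V_x$ and $t=Cu^{\eps-1/2}$, noting that $\max\{V_x,u\}\le C\max\{\Lambda_n(W_x),u\}$. Model \textbf{V} follows from model \textbf{IV} and \eqref{couple}, which only used (A1).\qed

\section{Applications}\label{sec:app}

We now take Pareto weights and prove Theorem~\ref{thm:exp}.

\subsection{Models I, III, IV and V}
Here $u=\xi(n/k)^{1/\gamma}$, and in \textbf{I} and \textbf{III} the product $kM$ is a constant multiple of $n^{2-\gamma}$ for large $n$. So \eqref{crit} is equivalent to $k=o(n^{\theta_*})$. Under \eqref{crit} we proved \eqref{CLT} with $c_n=e_1(u_*)$, and $\sqrt k/u\to0$. The next lemma therefore completes the proof for these models.

\begin{lemma}
We have $e_1(u_*)=1/\gamma+O(1/u)$.
\end{lemma}

\begin{proof}
We show that $\PP\{D>m\}=G(m)(1+O(1/m))$ as $m\to\infty$. Let $\sigma^2(v)=\Var(D\mid V=v)$. For large $v$ and $m$,
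$$
cv\le\sigma^2(v)\le Cv,\qquad|\sigma^2(v)-\sigma^2(m)|\le|v-m|+O(1).
$$
This is clear in the Poisson case. In \textbf{I} the lower bound follows by averaging \eqref{var}, and the other bounds follow from \eqref{mean} and the monotonicity of the edge probabilities in $v$.

Let $\Phi$ be the standard normal distribution function. By the non-uniform Berry-Esseen bound (see \cite{CS}), the distribution function of a standardised sum of independent indicators with variance $\sigma^2$ differs from $\Phi(z)$ by at most $C\sigma^{-1}(1+|z|)^{-3}$. The bound passes to infinite sums and Poisson variables by taking limits. For $|v-m|\le m^{2/3}$ and $z=(v-m)/\sigma(m)$, we have $(\E[D\mid V=v]-m)/\sigma(v)=z+O((1+z^2)/\sqrt m)$. Hence
$$
\PP\{D>m\mid V=v\}=\Phi(z)+O\big(m^{-1/2}(1+|z|)^{-3}\big),\qquad g(v)=g(m)\big(1+O(|z|/\sqrt m)\big).
$$
The function $\Phi(z)-\1\{z>0\}$ is odd for $z\ne0$, so it integrates to zero over this range. These $v$ therefore contribute $O(g(m))=O(G(m)/m)$ to $\PP\{D>m\}-G(m)$. The other $v$ are negligible by Chernoff's bound.

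It follows that $1=\bar e_0(u_*)=k^{-1}\E|\Delta_n|\,G(u_*)(1+O(1/u))$, and so
$$
e_1(u_*)=\frac{\E|\Delta_n|}k\int_{u_*}^\infty\PP\{D>t\}\frac{dt}t=\frac1\gamma+O(1/u).\qedhere
$$
\end{proof}

\subsection{Model II}
Let $\bar p=\min\{p,4\}$, so that $\theta_*=\bar p/(\bar p+\beta)$. Let $w=(|\Delta_n|/k)^{1/\beta}$, so that $u\sim\xi w^p$. We have $D_x=D_x(W_x)$, where
$$
D_x(t)=\sum_{0<|y-x|\le t}\1\{W_y\ge|x-y|\},\qquad \Lambda(t):=\E D_x(t)=\sum_{0<|y|\le t}|y|^{-\beta}.
$$
The number of lattice points in the ball of radius $t$ is $v_dt^d+O(t^{d-a})$, where one can take $a=1$ for $d\le2$, $a=3/2$ for $d=3$, any $a<2$ for $d=4$, and $a=2$ for $d\ge5$ (see \cite{IKKN}). As $p<d$, the value $a=\bar p/2$ is always admissible. Partial summation gives
\begin{equation}\label{latt}
\Lambda(t)=\xi t^p\big(1+O(t^{-\bar p/2})\big).
\end{equation}

\emph{The case $\theta<\theta_*$.} By \eqref{latt}, (A3) holds with $\varrho=\bar p/(2p)$. The inequality $\theta<\theta_*$ means that $\sqrt k\,u^{-\varrho'}\to0$ for some $\varrho'<\varrho$. By Theorem~\ref{thm:gen} we may replace $H_{k,n}$ by the Hill estimator of $(V_x)_{x\in\Delta_n}$. This is distributed as the average of $k$ independent exponential variables with mean $1/\gamma$, so \eqref{CLT} holds with $c_n=1/\gamma$.

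\smallskip
\emph{The case $\theta_*\le\theta<1-\beta/d$.} Here $\bar p=4$, $k\ge cw^4$ and $k\le u^{1-c}$. By the second assertion of Theorem~\ref{thm:gen}, we may replace $H_{k,n}$ by the Hill estimator of $(\Lambda(W_x))_{x\in\Delta_n}$. The $k$ largest weights, in random order, are $W_{(k+1)}Y_i$, where the $Y_i$ are independent copies of $W$ that are independent of $W_{(k+1)}$. Put $K(t)=\E\log\Lambda(tW)-\log\Lambda(t)$. Conditioning on $W_{(k+1)}$ and using \eqref{latt} and Chebyshev's inequality, we get
$$
\sqrt k\,H_{k,n}=\frac1{\sqrt k}\sum_{i=1}^k(p\log Y_i-1/\gamma)+\sqrt k\,K(W_{(k+1)})+\op(1).
$$
The first two terms are independent, and the first converges in law to $N(0,\gamma^{-2})$. So \eqref{CLT} would force $\sqrt k(K(W_{(k+1)})-c_n)\to0$ in probability.

The function $\Lambda$ is constant between square roots of consecutive integers. Near $w$ these gaps have length about $1/(2w)\ge cw/\sqrt k$. So $\Lambda$ is constant on an interval of length $cw/\sqrt k$ with endpoint $w$. There $K'(t)=\beta K(t)/t\sim p/w$. Since $\sqrt k(W_{(k+1)}/w-1)$ has a non-degenerate normal limit, $W_{(k+1)}$ falls into each outer third of this interval with probability bounded away from zero. The values of $K$ on these thirds differ by at least $c/\sqrt k$. Hence \eqref{CLT} fails.

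\smallskip
\emph{The case $\theta\ge1-\beta/d$.} Now $w=o(n^{1/d})$ or $w\sim n^{1/d}$. We show that the weights above the threshold alone produce too much variance. Fix $\eps\in(0,1/2)$, put $w'=(1+\eps)w$, and let $\mathcal F$ be generated by $\min\{W_y,w'\}$, $y\in\Z^d$. Let $\ell(t)=\log\max\{t,u\}$ and
$$
Q=\sum_{x\in\Delta_n:\,W_x>w'}\big(\ell(D_x)-\ell(D_x(w'))\big).
$$
By Chernoff's bound and Theorem~\ref{thm:gen}, with high probability $D_x(w')>(1+\eps)^{p/2}u>D_{(k+1)}$ for all $x\in\Delta_n$. On this event $H_{k,n}-Q/k$ is the Hill estimator of the numbers $D_x(\min\{W_x,w'\})$, which are $\mathcal F$-measurable.

For $r\ge1$ we have $\E[V^{-1};W\ge r]=\beta r^{-d}/(d\xi)$. Define
$$
A_y(t)=p\,\1\{y\in\Delta_n\}\log_+(t/w'),\qquad B_y(t)=\frac{\beta}{d\xi}\sum_{x\in\Delta_n:\,w'<|x-y|\le t}|x-y|^{-d}.
$$
For $t>w'$ one has $B_y(t)\le C(\log(t/w')+1/w)$ and $\sum_yB_y(t)\le Cn(1+\log(t/w'))$. Hence
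\begin{equation}\label{mom}
\sum_y\E\big(A_y(W)+B_y(W)\big)^l=O(k)\qquad\text{for every }l\in\N.
\end{equation}
Let $F=Q-\sum_y(A_y+B_y)(W_y)$. Lowering a weight $W_y=t>w'$ to $w'$ decreases $F$ by
$$
\1\{y\in\Delta_n\}\big(\ell(D_y(t))-\ell(D_y(w'))-p\log(t/w')\big)+\big(U-B_y(t)\big),
$$
where $U$ is the sum of $\1\{W_x\ge|x-y|\}(\ell(D_x)-\ell(D_x-1))$ over all $x\in\Delta_n$ with $w'<|x-y|\le t$. By Chernoff's bound, the first term has second moment $o(1)$, uniformly in $t$. The same bound shows that $V_x(\ell(D_x)-\ell(D_x-1))\to1$ in $L^2$, conditionally on and uniformly in $W_x>w'$ and any two other weights. Each summand of $U$ is at most $1/u$. So, given $W_y=t$,
$$
\E U=(1+o(1))B_y(t),\qquad\E U^2\le(1+o(1))B_y(t)^2+CB_y(t)/u,
$$
and thus $\E(U-B_y(t))^2=o(B_y(t)^2+B_y(t))$. Given $\mathcal F$, the weights are independent. The Efron-Stein inequality and \eqref{mom} therefore give
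\begin{equation}\label{cv}
\E\Var(F\mid\mathcal F)=o(k).
\end{equation}

Let $\sigma_y^2=\Var((A_y+B_y)(w'W))\le C$. Since $A_y$ and $B_y$ are non-decreasing, their covariance is non-negative, and
$$
\sigma_y^2\ge\gamma^{-2}\1\{y\in\Delta_n\}+\Var B_y(w'W).
$$
At least $cn$ sites $y$ satisfy $B_y(Cw')\ge c$, with constants independent of $\eps$. Indeed, if $w=o(n^{1/d})$ we can take all $y\in\Delta_n$, and if $w\sim n^{1/d}$ we can take the sites at distance between $2w$ and $3w$ from $S_n$. On the other hand, $B_y(w't)\le C(\log t+1/w)$ is small for $t$ near $1$. So $\Var B_y(w'W)\ge c$ for these sites, and $\sum_y\sigma_y^2\ge(\gamma^{-2}+c)|\Delta_n|$.

Given $\mathcal F$, the sum $\sum_y(A_y+B_y)(W_y)$ has independent terms and variance $\sum_y\sigma_y^2\1\{W_y>w'\}$. By \eqref{mom} and Chebyshev's inequality, this variance is $\Op(k)$ and at least $((1+\eps)^{-\beta}(\gamma^{-2}+c)+\op(1))k$. By \eqref{mom}, the conditional third absolute moments sum to $\Op(k)$. Lyapunov's theorem, applied conditionally on $\mathcal F$, and \eqref{cv} now yield
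$$
\limsup_{n\to\infty}\big|\E e^{i\sqrt kH_{k,n}}\big|\le\exp\big(-\tfrac12(1+\eps)^{-\beta}(\gamma^{-2}+c)\big).
$$
For small $\eps$ this is less than $\exp(-\gamma^{-2}/2)$. So \eqref{CLT} fails for every $c_n$, and Theorem~\ref{thm:exp} is proved.\qed

\end{document}
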